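\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\ot}{\otimes}
\newcommand{\Hqk}{\mathcal H_{{\bf q},\kappa}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Recognizing color enveloping algebras]
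{Recognizing enveloping algebras of color Lie rings\\
among PBW deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which quantum Drinfeld orbifold algebras, for a finite abelian
group acting diagonally and a linear parameter function, are universal
enveloping algebras of purely positive Yetter-Drinfeld color Lie rings.
Fryer, Kanstrup, Kirkman, Shepler, and Witherspoon showed that a strong
vanishing condition is sufficient. We prove that, after one explicit
translation of the generators, it is also necessary. Necessity holds for
arbitrary algebra isomorphisms, and even for Morita equivalences. We also
find an obstruction that applies to color Lie rings with a negative part.
\end{abstract}

\maketitle

\section{Introduction}

We ask when a PBW deformation of a skew group algebra is the universal
enveloping algebra of a color Lie ring. Let a finite abelian group $G$ act on
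a vector space $V$ with basis $v_1,\ldots,v_n$ by ${}^gv_i=\chi_i(g)v_i$.
We consider the quantum Drinfeld orbifold algebras $\Hqk$ of
Shroff~\cite{Shroff}, chiefly those whose parameter function $\kappa$ is
linear. These are the PBW deformations of $S_{\bf q}(V)\rtimes G$ with
relations
\[
 v_iv_j-q_{ij}v_jv_i=\kappa(v_i,v_j)=\sum_{r,g}c_r^{ijg}\,v_r\,g .
\]

The main theorem of Fryer, Kanstrup, Kirkman, Shepler, and
Witherspoon~\cite[Theorem~7.4]{FKKSW} relates these algebras to purely
positive Yetter-Drinfeld color Lie rings $L$. It presents $\U(L)$ in the above
form, and it shows that $\Hqk$ is isomorphic to some $\U(L)$ provided that the
\emph{strong vanishing condition} holds:
\[
 \chi_k(g)=q_{ik}\,q_{jk}\,q_{kr}\quad\text{for all $k$, whenever }
 c_r^{ijg}\neq0 .
\]
The case $G=1$ is due to Shroff and Witherspoon~\cite[Theorem~3.9]{SW}.
The condition depends on the chosen generators, and these results do not say
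whether an algebra that violates it can be an enveloping algebra in some other
way. Both outcomes occur.

\medskip

\noindent
{\bf Example.}
Let $G=1$ and $q\neq0,1$. The algebras on two generators with the respective
relations
\[
 v_1v_2-qv_2v_1=v_1\qquad\text{and}\qquad v_1v_2-qv_2v_1=v_1+v_2
\]
both violate the strong vanishing condition. The first is the enveloping
algebra of an abelian color Lie algebra, as one sees on replacing $v_2$ by
$v_2-(1-q)^{-1}$. We will see that the second is not even Morita equivalent to
the enveloping algebra of a purely positive Yetter-Drinfeld color Lie ring.

\medskip

In general, define $b_j=\sum_g b_{j,g}\,g$ in the group algebra $\K G$ by
\begin{equation}\label{eqn:b}
 b_{j,g}=\frac{c_k^{kjg}}{1-q_{kj}\chi_k(g)}
 \quad\text{for any $k\neq j$ with }q_{kj}\chi_k(g)\neq1,
\end{equation}
with $b_{j,g}=0$ if there is no such $k$. The PBW property makes this
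independent of $k$. Our main result, Theorem~\ref{thm:main}, is the following.

\medskip

\noindent
{\bf Theorem.}
{\em For a quantum Drinfeld orbifold algebra $\Hqk$ with $\kappa$ linear, the
following are equivalent.
\begin{itemize}
\item[(i)] $\Hqk$ is Morita equivalent to $\U(L)$ for some purely positive
Yetter-Drinfeld color Lie ring $L$ over the group algebra of some finite
abelian group.
\item[(ii)] $\Hqk$ is isomorphic to such an algebra $\U(L)$.
\item[(iii)] The relations among the generators $v_j-b_j$ are linear and
satisfy the strong vanishing condition.
\item[(iv)] For all $i\neq j$,
\begin{gather}
 \chi_i(g)=q_{ji}\,q_{ir}\quad\text{whenever $c_r^{ijg}\neq0$ and $r\neq i,j$},
 \tag{C1}\label{C1}\\
 \sum_{r,g}c_r^{ijg}\,b_r\,g=(1-q_{ij})\,b_ib_j\quad\text{in }\K G .
 \tag{C2}\label{C2}
\end{gather}
\end{itemize}}

\medskip

In (i) and (ii) we assume no compatibility with the groups, filtrations,
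gradings, or augmentations. If $G$ fixes no nonzero vector, then every $b_j$ is
zero, and so the strong vanishing condition is necessary as it stands
(Corollary~\ref{cor:free}). There is a version for relations with constant
terms (Corollary~\ref{cor:constant}). For color Lie rings with a negative part
we obtain the following (Corollary~\ref{cor:negative}).

\medskip

\noindent
{\bf Corollary.}
{\em Suppose that $G$ acts faithfully and that $-1$ is not in the group
generated by the scalars $q_{ij}$ and $\chi_i(g)$. Then the words ``purely
positive'' may be omitted from (ii).}

\medskip

Example~\ref{ex:super} shows that the hypothesis on $-1$ cannot be dropped.
Without it, we prove a necessary condition for $\Hqk$ to be the enveloping
algebra of a color Lie ring with negative part, but we do not classify such
algebras.

Section~\ref{sec:color} recalls color Lie rings, and Section~\ref{sec:reduced}
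carries out the translation of the generators. The substance of the theorem is
that (i) implies (iii), which we prove by reduction modulo a prime $p$. In
characteristic $p$, an enveloping algebra has many normal elements, and they
give stably free ideals of $\Hqk$. In Section~\ref{sec:ideals} we show that
such an ideal has a generator with invertible leading coefficient. In
Section~\ref{sec:normal} we show that each such generator imposes part of the
strong vanishing condition, and we count the generators to see that all of it
is imposed. Section~\ref{sec:main} contains the main results and examples.

Several ingredients have precedents. Chan, Gaddis, Won, and Zhang~\cite{CGWZ}
characterize skew polynomial rings among PI Artin-Schelter regular algebras by
comparing the group of automorphisms fixing the center with the rank over the
center; our count follows the same principle. Grothendieck groups were applied
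to Morita equivalences of Cherednik algebras by Berest, Etingof, and
Ginzburg~\cite{BEG}, and Tikaradze~\cite{Tikaradze} combines them with
reduction modulo $p$ for symplectic reflection algebras. The homological
argument in Section~\ref{sec:ideals} is modeled on the freeness criterion of
Auslander and Goldman~\cite{AG} for reflexive modules over regular local rings.

Throughout, $\K$ is a field in which $6$ and the orders of the finite abelian
groups $G$, $G'$ are invertible; any field of characteristic $0$ will do. We
assume $V\neq0$. Modules are right modules unless we say otherwise, and
isomorphisms and Morita equivalences are $\K$-linear. We use standard facts on
filtered rings and prime PI rings from~\cite{MR}.

\section{Color Lie rings and their enveloping algebras}\label{sec:color}

In this section, we recall the definitions of~\cite[Section~2]{FKKSW} and
record a basis for the enveloping algebra.

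\subsection*{Yetter-Drinfeld color Lie rings}
Let $\Gamma$ be an abelian group with a bicharacter
$\epsilon:\Gamma\times\Gamma\to\K^*$ such that $\epsilon(a,b)\epsilon(b,a)=1$.
We write $|x|$ for the degree of a homogeneous element and $\epsilon(x,y)$ for
$\epsilon(|x|,|y|)$. The \emph{color commutator} in a $\Gamma$-graded algebra
is $\{x,y\}=xy-\epsilon(x,y)yx$.

Fix a finite abelian group $G'$, a homomorphism $g\mapsto|g|$ from $G'$ to
$\Gamma$, and a finite dimensional $\Gamma$-graded vector space $W$. Then
$L=W\ot\K G'$ is a graded $\K G'$-bimodule with
$g(u\ot h)g'=\epsilon(g,u)\,u\ot ghg'$.

\begin{definition}
We call $L$ a \emph{Yetter-Drinfeld color Lie ring} when it is given a
degree-preserving bimodule map $[\ ,\ ]:L\ot_{\K G'}L\to L$ such that
\[
 [x,y]=-\epsilon(x,y)[y,x]\qquad\text{and}\qquad
 \sum_{\circlearrowleft}\epsilon(z,x)\,[x,[y,z]]=0
\]
for homogeneous $x,y,z$, the sum being over cyclic permutations. Its
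\emph{universal enveloping algebra} $\U(L)$ is the quotient of
$T_{\K G'}(L)=T(W)\rtimes G'$ by the relations $\{x,y\}=[x,y]$ for homogeneous
$x,y\in L$. A homogeneous $u\in W$ is \emph{positive} if $\epsilon(u,u)=1$ and
\emph{negative} if $\epsilon(u,u)=-1$. We call $L$ \emph{purely positive} if
$W$ is spanned by positive elements.
\end{definition}

\subsection*{A PBW basis}
Part~(b) below is a routine variant of the PBW theorem for color Lie
algebras~\cite{Scheunert}; compare~\cite[Corollary~7.3]{FKKSW}. Part~(a) sets
aside a degenerate case that the definition permits.

\begin{prop}\label{prop:PBW}
Let $u_1,u_2,\ldots$ be a homogeneous basis of $W$, in any order.
\begin{itemize}
\item[(a)] If $\epsilon(g,h)\neq1$ for some $g,h\in G'$, then $\U(L)$ is finite
dimensional.
\item[(b)] Otherwise, $\U(L)$ is the quotient of $T(W)\rtimes G'$ by the
elements $r_{ij}=\{u_i,u_j\}-[u_i,u_j]$. It has a basis consisting of the
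ordered monomials $u^\beta g$ with $g\in G'$ and with $\beta_i\leq1$ for
negative $u_i$.
\end{itemize}
\end{prop}

\begin{proof}
The relation attached to the pair $u_ig$, $u_jh$ is a unit multiple of
\[
 r_{ij}+\big(1-\epsilon(g,h)\big)\,\epsilon(u_i,u_j)\,u_ju_i .
\]
In case (a), all products $u_ju_i$ therefore vanish in $\U(L)$. In case (b), we
obtain the presentation, and we apply the Diamond Lemma~\cite{Bergman}.
Overlaps involving group elements resolve because the $r_{ij}$ are homogeneous.
The others are $u_ku_ju_i$ with $k\geq j\geq i$, where only a negative
generator may be repeated. The Jacobi identities for $\{\ ,\ \}$ and
$[\ ,\ ]$ give
\[
 \sum_{\circlearrowleft}\epsilon(u_k,u_i)\{u_i,r_{jk}\}
 =-\sum_{\circlearrowleft}\epsilon(u_k,u_i)\{u_i,[u_j,u_k]\}
 \in\sum_{a,b}r_{ab}\,\K G' .
\]
Since $6$ is invertible, the left side is a nonzero multiple of the difference
of the two reductions of $u_ku_ju_i$, plus multiples of relations with smaller
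leading words. So these overlaps resolve too.
\end{proof}

\section{Reduced quantum Drinfeld orbifold algebras}\label{sec:reduced}

In this section, we measure the failure of the strong vanishing condition and
remove the part of it that comes from the choice of generators.

\subsection*{Weights and defects}
Fix scalars with $q_{ii}=1$ and $q_{ij}q_{ji}=1$. Let $S_{\bf q}(V)$ be the
algebra with relations $v_iv_j=q_{ij}v_jv_i$, and put
$S=S_{\bf q}(V)\rtimes G$. Translations can create constant terms, so we allow
them from the start. Put $v_0=1$ and $q_{k0}=1$, and let
\[
 \kappa(v_i,v_j)=\sum_{r=0}^n\sum_{g\in G}c_r^{ijg}\,v_r\,g
 =-q_{ij}\,\kappa(v_j,v_i) .
\]
We call $\kappa$ \emph{linear} if all $c_0^{ijg}$ are zero. The algebra
\[
 H=\Hqk=(T(V)\rtimes G)/\big(v_iv_j-q_{ij}v_jv_i-\kappa(v_i,v_j)\big)
\]
is a \emph{quantum Drinfeld orbifold algebra} if the monomials
$v^\alpha g=v_1^{\alpha_1}\cdots v_n^{\alpha_n}g$ form a basis. We assume this
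from now on.

The algebra $S$ is graded by $A=\Z^n\times G$, with $|v^\alpha g|=(\alpha,g)$;
we write $A$ multiplicatively. Its monomials satisfy $xy=\epsilon(x,y)yx$ for
the antisymmetric bicharacter on $A$ given by
\[
 \epsilon(v_i,v_j)=q_{ij},\qquad\epsilon(g,v_j)=\chi_j(g),\qquad\epsilon(g,h)=1 .
\]
Let $\Rad=\{a\in A:\epsilon(a,A)=1\}$.

\begin{definition}
A \emph{term} of $\kappa$ is a nonzero summand $c_r^{ijg}v_rg$. Its
\emph{weight} is $w=|v_i||v_j||v_rg|^{-1}$, and its \emph{defects} are the
scalars
\[
 \epsilon(w,v_k)=q_{ik}\,q_{jk}\,q_{kr}\,\chi_k(g)^{-1}\qquad(1\leq k\leq n).
\]
The term is \emph{defective} if some defect is not $1$. We say that $\kappa$,
or $H$, is \emph{strongly vanishing} if no term is defective, and
\emph{reduced} if no term with $r\in\{i,j\}$ is defective.
\end{definition}

We need three consequences of the PBW property;
compare~\cite[Theorem~3.4]{FKKSW}.

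\begin{lemma}\label{lem:conditions}
\
\begin{itemize}
\item[(a)] Every weight $w$ satisfies $\epsilon(h,w)=1$ for $h\in G$. Thus a
term is defective exactly when $w\notin\Rad$, and $c_i^{ijg}\neq0$ implies
$\chi_j=1$.
\item[(b)] A term with $r\neq0,i,j$ has $\epsilon(w,v_k)=1$ for all $k\neq i,j$.
\item[(c)] $(1-q_{kj}\chi_k(g))\,c_i^{ijg}=(1-q_{ij}\chi_i(g))\,c_k^{kjg}$ for
all $i,k\neq j$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), conjugate the relations by $h$. Next, for distinct $i,j,k$,
\[
 \sum_{\circlearrowleft}\big(q_{jk}\,v_k\,\kappa(v_i,v_j)
 -q_{ki}\,\kappa(v_i,v_j)\,v_k\big)=0\quad\text{in }H,
\]
as one sees on substituting $v_iv_j-q_{ij}v_jv_i$ for $\kappa(v_i,v_j)$. The
part of degree two is the identity
\[
 \sum_{\circlearrowleft}\sum_{r\geq1,\,g}
 q_{jk}\big(1-q_{ki}q_{kj}q_{rk}\chi_k(g)\big)\,c_r^{ijg}\,v_kv_r\,g=0
 \quad\text{in }S .
\]
The coefficient of $v_kv_rg$ for $r\neq i,j$ gives (b), and that of $v_kv_ig$
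gives (c).
\end{proof}

The next statement is the correspondence of~\cite[Theorems~5.2 and~7.2]{FKKSW}.
We include the argument since our field is more general.

\begin{prop}\label{prop:known}
If $\kappa$ is linear and strongly vanishing, then $H\cong\U(L)$ for a purely
positive Yetter-Drinfeld color Lie ring $L=V\ot\K G$. Conversely, if $L$ is
purely positive and $\U(L)$ is infinite dimensional, then $\U(L)$ is a quantum
Drinfeld orbifold algebra with a linear, strongly vanishing parameter function.
\end{prop}

\begin{proof}
If all weights lie in $\Rad$, then $H$ is graded by $A/\Rad$, and
$\{g,H\}=0$ for $g\in G$. The color commutator makes $V\ot\K G\subset H$ a
Yetter-Drinfeld color Lie ring, and Proposition~\ref{prop:PBW}(b) identifies
its enveloping algebra with $H$. The converse follows from
Proposition~\ref{prop:PBW} with $q_{ij}=\epsilon(u_i,u_j)$; no term is
defective because the bracket preserves degrees.
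\end{proof}

\subsection*{Translating the generators}
By Lemma~\ref{lem:conditions}, the elements $b_j$ of~\eqref{eqn:b} are well
defined, and $b_j=0$ unless $\chi_j=1$. Put $b_0=0$.

\begin{prop}\label{prop:shift}
The elements $y_j=v_j-b_j$ present $H$ as a quantum Drinfeld orbifold algebra
with the same ${\bf q}$ and $\chi_j$ and with a reduced parameter function
$\kappa^\circ$. If $\kappa$ is linear, then $\kappa^\circ$ is strongly
vanishing if and only if \eqref{C1} and \eqref{C2} hold, and in that case
$\kappa^\circ$ is linear.
\end{prop}

\begin{proof}
We have $gy_jg^{-1}=\chi_j(g)y_j$, and the monomials $y^\alpha g$ form a basis
of $H$. A term $c_i^{ijg}v_ig$ has weight $|v_j||g|^{-1}$. Since $\chi_j=1$ for
such a term, it is defective exactly when $q_{kj}\chi_k(g)\neq1$ for some
$k\neq j$. By Lemma~\ref{lem:conditions}(c),
\[
 v_ib_j-q_{ij}b_jv_i=\sum_g\big(1-q_{ij}\chi_i(g)\big)\,b_{j,g}\,v_i\,g
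\]
is the sum of the defective terms of $\kappa(v_i,v_j)$ with $r=i$. Likewise
$b_iv_j-q_{ij}v_jb_i$ is the sum of those with $r=j$. Writing $\sum'$ for the
sum over the remaining terms, we obtain
\begin{equation}\label{eqn:shift}
 y_iy_j-q_{ij}y_jy_i=\sum\nolimits'c_r^{ijg}\,(y_r+b_r)\,g+(1-q_{ij})\,b_ib_j .
\end{equation}
This defines $\kappa^\circ$, which is reduced.

Let $\kappa$ be linear. By Lemma~\ref{lem:conditions}(b), the terms of
$\kappa^\circ$ with $r\geq1$ are all nondefective exactly when \eqref{C1}
holds. Assume this. We claim that every constant term of $\kappa^\circ$ is
defective. A nonzero contribution $c_r^{ijg}b_{r,h}\,hg$ to~\eqref{eqn:shift}
has weight $w\,|v_r||h|^{-1}$, where $w\in\Rad$ and $|v_r||h|^{-1}\notin\Rad$.
A nonzero contribution $(1-q_{ij})b_{i,g}b_{j,h}\,gh$ has $\chi_i=1$, so its
$i$-th defect is $q_{ji}\neq1$. This proves the claim. Hence $\kappa^\circ$ is
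strongly vanishing exactly when
\[
 \sum\nolimits'c_r^{ijg}\,b_r\,g+(1-q_{ij})\,b_ib_j=0\quad\text{for all }i\neq j.
\]
The terms omitted from $\sum'$ contribute $2(1-q_{ij})b_ib_j$ to the left side
of \eqref{C2}, so this equation is \eqref{C2}.
\end{proof}

\subsection*{Blocks and Grothendieck groups}
Suppose that $\K$ is algebraically closed. For $\psi$ in the character group
$\widehat G$, let $e_\psi\in\K G$ be the corresponding idempotent, so that
$v_ke_\psi=e_{\psi\chi_k}v_k$. Write $\chi^\alpha=\prod_k\chi_k^{\alpha_k}$.
Since $\gr H=S$, the algebra $H$ is noetherian of finite global dimension.
By Quillen's theorem on filtered rings~\cite[\S6, Theorem~7]{Quillen}, the map
$K_0(\K G)\to K_0(H)$ is an isomorphism. We thus identify
\begin{equation}\label{eqn:K0}
 K_0(H)=\Z\widehat G=K_0(S),\qquad [e_\psi H]=\psi=[e_\psi S].
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $\K$ be algebraically closed. If $G$ acts faithfully, then $H$ is prime.
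In general, $H$ is a finite product of quantum Drinfeld orbifold algebras for a
faithful action, and $H$ is reduced (respectively, strongly vanishing) if and
only if every factor is.
\end{lemma}

\begin{proof}
If the action is faithful, then the $\chi_k$ generate $\widehat G$, so all
$e_\psi Se_{\psi'}$ are nonzero. Nonzero elements of $e_\psi Se_{\psi'}$ and
$e_{\psi'}Se_{\psi''}$ have nonzero product because $S_{\bf q}(V)$ is a domain.
So $S$ is prime, and hence so is $H$.

In general, the kernel $G_0$ of the action is central in $H$. Extend each
character of $G_0$ to a character $\omega$ of $G$. The maps
$g\mapsto\omega(g)\,gG_0$ identify $\K G$ with a product of copies of
$\K[G/G_0]$, and they decompose $H$ correspondingly. The defects of a term
depend on $g$ only through $gG_0$. A datum $(i,j,r,gG_0)$ arises from a term of
$H$ exactly when it arises from a term of some factor, and the last assertion
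follows.
\end{proof}

\section{Stably free ideals}\label{sec:ideals}

In this section and the next, the ground field is an algebraic closure $\F$ of
a finite field of characteristic $p$, and $G$ acts faithfully. Then $A/\Rad$ is
finite of order prime to $p$. We fix $\ell\geq1$ such that all $v_i^\ell$ are
central in $S$.

\subsection*{Leading terms}
Order $\Z^n$ by total degree and then lexicographically. For nonzero
$x=\sum v^\beta x_\beta$ in $H$, with $x_\beta\in\F G$, the \emph{exponent} of
$x$ is the largest $\beta$ with $x_\beta\neq0$, and
$\lt(x)=v^\beta x_\beta\in S$ is its \emph{leading term}. We have
$\lt(xy)=\lt(x)\lt(y)$ whenever the right side is nonzero. Call $x$
\emph{monic} if $\lt(x)$ is a scalar multiple of a monomial $v^\beta g$. Monic
elements are not zero divisors. The center of $S$ is spanned by the monomials
with degree in $\Rad$, and $G\cap\Rad=1$. Therefore
\begin{equation}\label{eqn:central}
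 \text{every nonzero central $c\in H$ is monic, with $|\lt(c)|\in\Rad$.}
\end{equation}
In particular, the central units of $H$ are scalars.

An arbitrary isomorphism need not preserve the group algebra, and the leading
coefficient of a normal element may be a zero divisor. The next theorem deals
with this difficulty.

\begin{thm}\label{thm:ideal}
Let $I$ be a two-sided ideal of $H$ that is projective as a right module, with
$[I]=[H]$ in $K_0(H)$. Then $I=fH=Hf$ for some $f$ with $\lt(f)=v^\alpha$,
$\alpha\in\N^n$.
\end{thm}

\begin{proof}
The leading terms of elements of $I$ span a nonzero two-sided ideal $J$ of $S$.
It has a basis $\{e_\psi v^\beta:\psi\in\widehat G,\ \beta\in E_\psi\}$ for
certain sets $E_\psi\subset\N^n$. It suffices to show that $J=v^\alpha S$ for
some $\alpha$. Indeed, any $f\in I$ with $\lt(f)=v^\alpha$ then generates $I$
on either side, by induction on the exponent.

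\subsubsection*{Step 1: The Rees module}
Choose finitely many elements of $I$ whose leading terms generate $J$. Choose
positive integers $d_i$ such that $\beta\mapsto\sum d_i\beta_i$ is strictly
increasing on the finite set of $\beta\in\N^n$ that occur in these elements or
have total degree at most two. Filter $H$ by giving $v_i$ degree $d_i$. Then
$\gr H=S$ and $\gr I\supset J$. The monomials $e_\psi v^\beta$ outside $J$ are
linearly independent modulo $I$, so counting dimensions in each filtered piece
gives $\gr I=J$. We use this grading on $S$ for the rest of the proof.

Let $R\subset H[t]$ be the Rees algebra and $N\subset R$ the Rees ideal of $I$.
Then $R/tR=S$ and $N/tN=J$, while setting $t=1$ recovers $H$ and $I$. The
minimal graded projective resolution of $N$ specializes at $t=0$ to that of
$J$, so it is finite, and at $t=1$ it gives a resolution of $I$. Its terms are
finite sums of shifts of the $e_\psi R$. By~\eqref{eqn:K0}, we get $[J]=[S]$ in
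$K_0(S)$.

\subsubsection*{Step 2: The common factor}
Let ${\bf e}_1,\ldots,{\bf e}_n$ be the standard basis of $\Z^n$. As $J$ is
two-sided, $E_\psi+\N^n\subset E_\psi$ and
$E_\psi+{\bf e}_k\subset E_{\psi\chi_k}$. Thus every $E_\psi$ is nonempty, and
its coordinatewise minimum $\alpha(\psi)$ satisfies
\begin{equation}\label{eqn:alpha}
 \alpha(\psi\chi_k)\leq\alpha(\psi)+{\bf e}_k\quad\text{in each coordinate.}
\end{equation}
Put $\tilde J=\bigoplus_\psi e_\psi v^{\alpha(\psi)}S$ and $T=\tilde J/J$. A
monomial ideal with no common factor in a polynomial ring lies in no prime of
height one. The usual prime filtration by monomial ideals therefore gives a
finite filtration of $T$ whose factors are shifts of modules
\[
 T_{\psi,X}=e_\psi S\Big/\sum_{l\in X}e_\psi v_lS,
 \qquad X\subset\{1,\ldots,n\},\quad|X|\geq2 .
\]
The Koszul resolution of $T_{\psi,X}$ has length $|X|$ and shows that
$[T_{\psi,X}]=\psi\prod_{l\in X}(1-\chi_l^{-1})$.

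Fix $k$, and let $C=\widehat G/\langle\chi_l:l\neq k\rangle$, a cyclic group
generated by $\chi_k$. By~\eqref{eqn:alpha}, the $k$-th coordinate $a(\psi)$ of
$\alpha(\psi)$ does not increase when $\psi$ is multiplied by $\chi_l$ for
$l\neq k$. Since $\chi_l$ has finite order, $a$ is a function on $C$. Each
$[T_{\psi,X}]$ maps to zero in $\Z C$, so
$[\tilde J]=\sum_\psi\psi\chi^{-\alpha(\psi)}$ and $[S]=\sum_\psi\psi$ have the
same image there. Hence $\psi\mapsto\psi\chi_k^{-a(\psi)}$ permutes $C$. This
excludes $a(\psi\chi_k)=a(\psi)+1$, so $a(\psi\chi_k)\leq a(\psi)$
by~\eqref{eqn:alpha}, and $a$ is constant. We conclude that
\[
 \tilde J=v^\alpha S\quad\text{for some }\alpha,\qquad\text{and}\qquad[T]=0 .
\]
It remains to prove that $T=0$. We may assume $n\geq2$.

\subsubsection*{Step 3: Self-extensions of $J$}
Write $h_M(\tau)$ for the Hilbert series of a graded vector space $M$. Call $M$
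\emph{small} if $(1-\tau)^{n-2}h_M(\tau)\to0$ as $\tau\to1^-$. This property
passes to shifts, subquotients, and extensions. We claim that $\Ext^i_S(J,J)$
is small for all $i\geq1$.

The elements $v_l^\ell$ with $l\in X$ form a central regular sequence in $S$
that annihilates $T_{\psi,X}$. So
\begin{equation}\label{eqn:grade}
 \Ext^i_S(T_{\psi,X},S)=0\quad\text{for }i<|X| .
\end{equation}
It follows that every map $J\to\tilde J$ extends uniquely to $\tilde J$. The
endomorphisms of $\tilde J=Sv^\alpha$ are the left multiplications by elements
of $S$, and these preserve $J$. Thus
\begin{equation}\label{eqn:end}
 \End_S(J)=\End_S(\tilde J)=S .
\end{equation}
For $i\geq2$ we have $\Ext^i_S(J,J)=\Ext^{i+1}_S(T,J)$. Now
$\Ext^{i+1}_S(T_{\psi,X},J)$ is zero if $|X|=2$. If $|X|\geq3$ it is small,
being a finitely generated module over $\F[v_l^\ell:l\notin X]$. This proves
the claim for $i\geq2$.

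Let $\mathcal E^i=\Ext^i_R(N,N)$. The left action on the second argument makes
it a finitely generated graded left $R$-module. For $i\geq1$ it is annihilated
by a power of $t$, because $I$ is projective. Up to shifts, there is an exact
sequence
\[
 \mathcal E^i\xrightarrow{\ t\ }\mathcal E^i\longrightarrow\Ext^i_S(J,J)
 \longrightarrow\mathcal E^{i+1}\xrightarrow{\ t\ }\mathcal E^{i+1}.
\]
By~\eqref{eqn:end}, the map $\mathcal E^0\to\End_S(J)$ is onto. So $t$ is
injective on $\mathcal E^1$, whence $\mathcal E^1=0$ and $\Ext^1_S(J,J)$ embeds
in $\mathcal E^2$. Also $\mathcal E^2/t\mathcal E^2$ embeds in the small space
$\Ext^2_S(J,J)$. Since $t$ acts nilpotently, $\mathcal E^2$ is small, and the
claim follows.

\subsubsection*{Step 4: An Euler characteristic}
For finitely generated graded $S$-modules, let $\langle M,M'\rangle$ be the
alternating sum of the Hilbert series of the spaces $\Ext^i_S(M,M')$. It is
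additive in each variable, so
\begin{equation}\label{eqn:euler}
 \langle\tilde J,\tilde J\rangle-\langle J,J\rangle
 =\langle\tilde J,T\rangle+\langle T,\tilde J\rangle-\langle T,T\rangle .
\end{equation}
Multiply by $(1-\tau)^{n-2}$ and let $\tau\to1^-$. The left side tends to $0$
by~\eqref{eqn:end} and Step~3. Put $\mu=\lim(1-\tau)^{n-2}h_T(\tau)$. The first
term on the right tends to $\mu$. So does the second, because the Koszul
resolution gives
\[
 \langle T_{\psi,X},S\rangle=h_{T_{\psi,X}}(\tau)\prod_{l\in X}(-\tau^{-d_l}),
 \qquad h_{T_{\psi,X}}(\tau)=\prod_{l\notin X}(1-\tau^{d_l})^{-1},
\]
and only factors with $|X|=2$ contribute to the limit. Finally, a projective
resolution of $T$ gives
$\langle T,T\rangle=\sum_\psi k_\psi(\tau)\,h_{Te_\psi}(\tau)$, where the
$k_\psi$ are Laurent polynomials with $\sum_\psi k_\psi(1)\psi=[T]=0$. So the
third term tends to $0$. Hence $2\mu=0$. Each factor with $|X|=2$ contributes
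positively to $\mu$, so all factors of $T$ have $|X|\geq3$.

\subsubsection*{Step 5: Conclusion}
By~\eqref{eqn:grade}, we now have $\Ext^1_S(J,S)=\Ext^2_S(T,S)=0$. Thus $t$ acts
surjectively on $\Ext^1_R(N,R)$, which is therefore zero by the graded Nakayama
lemma. Hence
\[
 \Hom_R(N,R)/t\Hom_R(N,R)=\Hom_S(J,S)=\Hom_S(\tilde J,S).
\]
This left module is generated by the injective map
$\bar\phi:v^\alpha x\mapsto x$. Lift $\bar\phi$ to a homogeneous map
$\phi:N\to R$. By Nakayama's lemma, $\Hom_R(N,R)=R\phi$. The cokernel $M$ of
$\phi$ has no $t$-torsion, since $\bar\phi$ is injective, and $M/tM$ is a shift
of $T$.

Setting $t=1$ gives a generator $\phi_1$ of the left module $\Hom_H(I,H)$. By
the dual basis lemma, there is $y\in I$ with $x=y\,\phi_1(x)$ for all $x\in I$.
So $\phi_1$ is split injective. Its cokernel $M/(t-1)M$ is projective of class
$[H]-[I]=0$, and hence is zero because $H$ is noetherian. But in a graded
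module without $t$-torsion, no nonzero homogeneous element is a multiple of
$t-1$. Thus $M=0$, and $T=0$.
\end{proof}

\section{Normal elements and defects}\label{sec:normal}

We keep the assumptions of Section~\ref{sec:ideals}. We first show that a monic
normal element constrains the weights, and then count such elements.

\subsection*{Conjugation by a normal element}

\begin{lemma}\label{lem:normal}
Suppose that $H$ is reduced. Let $f\in H$ be monic with $fH=Hf$, and put
$a=|\lt(f)|$. Then $\epsilon(a,w)=1$ for every weight $w$ of $\kappa$. If
$a\in\Rad$, then $f^p$ is central.
\end{lemma}

\begin{proof}
Define an automorphism $\sigma$ of $H$ by $fx=\sigma(x)f$. Comparison of
leading terms shows that $\sigma$ preserves exponents, that
$\sigma(g)=\epsilon(a,g)g$, and that $\lt(\sigma(v_j))=\epsilon(a,v_j)v_j$. In
particular, $\sigma$ preserves the filtration by total degree. The induced
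automorphism $\bar\sigma$ of $S$ satisfies $\bar fx=\bar\sigma(x)\bar f$, where
$\bar f$ is the part of $f$ of top degree. As $\bar f$ is not a zero divisor,
$\bar\sigma$ fixes the central element $v_j^\ell$. So it preserves the prime
radical of $v_j^\ell S$, which is $v_jS$ since $S/v_jS$ is semiprime. Therefore
\[
 \sigma(v_j)=\epsilon(a,v_j)(v_j+\eta_j)\quad\text{for some }
 \eta_j=\sum_g\eta_{j,g}\,g\in\F G .
\]
Conjugation by $G$ shows that $\eta_j=0$ unless $\chi_j=1$.

Apply $\sigma$ to the relation for $i\neq j$, divide by $\epsilon(a,v_iv_j)$,
and compare the coefficients of $v_ig$:
\[
 c_i^{ijg}+\big(1-q_{ij}\chi_i(g)\big)\eta_{j,g}
 =\epsilon\big(a,|v_j||g|^{-1}\big)^{-1}c_i^{ijg}.
\]
The right side equals $c_i^{ijg}$ because $H$ is reduced. So if
$\eta_{j,g}\neq0$, then $q_{ij}\chi_i(g)=1$ for all $i\neq j$, and thus
$|v_j||g|^{-1}\in\Rad$. It follows that $\sigma(\eta_j)=\epsilon(a,v_j)\eta_j$,
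and so
\[
 \sigma^p(v_j)=\epsilon(a,v_j)^p(v_j+p\,\eta_j)=\epsilon(a,v_j)^p\,v_j .
\]
If $a\in\Rad$, then $\sigma^p$ is the identity. In any case, applying
$\sigma^p$ to the relations gives $\epsilon(a,w)^p=1$, and hence
$\epsilon(a,w)=1$, for each weight $w$.
\end{proof}

\subsection*{The rank over the center}
By Posner's theorem, a prime PI algebra becomes a finite dimensional central
simple algebra when its nonzero central elements are inverted. We call the
dimension of that algebra over its center the \emph{rank}. Put
\[
 \Lambda=\{\alpha\in\Z^n:(\alpha,g)\in\Rad\text{ for some }g\in G\},
\]
a subgroup of finite index prime to $p$. We use the following consequence of
Ostrowski's theorem for division algebras~\cite[Theorem~3]{Morandi}: if $D$ is
a division algebra, finite dimensional over its center $K$, and $\nu$ is a
valuation on $D$, then $[\nu(D^*):\nu(K^*)]$ divides $[D:K]$.

\begin{lemma}\label{lem:rankH}
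If $H$ is a PI algebra, then its quotient ring is $M_{|G|}(D)$ for a division
algebra $D$, and its rank is divisible by $|G|\,[\Z^n:\Lambda]$.
\end{lemma}

\begin{proof}
Each $e_\psi He_\psi$ is a domain on which the exponent is additive. So the
$e_\psi$ remain primitive in the quotient ring, which gives the first claim.
We may take $D$ to be the quotient ring of $e_1He_1$. The negative of the
exponent extends to a valuation $\nu$ of $D$. Its value group is
$\Lambda_G=\{\alpha:\chi^\alpha=1\}$, which has index $|G|$ in $\Z^n$.
By~\eqref{eqn:central}, the center $K$ satisfies
$\nu(K^*)\subset\Lambda\subset\Lambda_G$. Hence the rank $|G|^2[D:K]$ is
divisible by $|G|^2[\Lambda_G:\Lambda]=|G|\,[\Z^n:\Lambda]$.
\end{proof}

We treat two kinds of algebras together. The following definition applies over
any of our fields.

\begin{definition}
An algebra $U$ generated by $G'$ and $u_1,\ldots,u_{m+s}$ has \emph{color type
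$(m,s)$} if either
\begin{itemize}
\item $s=0$ and $U$ is a strongly vanishing quantum Drinfeld orbifold algebra,
possibly with constant terms, or
\item $s>0$ and $U=\U(L)$ is as in Proposition~\ref{prop:PBW}(b), with $u_i$
positive exactly when $i\leq m$.
\end{itemize}
\end{definition}

In both cases $\epsilon$ pulls back to $\Z^{m+s}\times G'$, and $U$ is graded
by the quotient of this group by the radical of $\epsilon$. From now on
$\Gamma$ denotes this quotient. Each $a\in\Gamma$ defines an automorphism
$\sigma_a(x)=\epsilon(a,x)x$ of $U$, and the common eigenspaces of these
automorphisms are the homogeneous components. Over $\F$, the group $\Gamma$ is
finite of order prime to $p$. If $G'$ acts faithfully, it embeds in $\Gamma$,
and we put
\[
 \Lambda'=\{\beta\in\Z^m:|u_1|^{\beta_1}\cdots|u_m|^{\beta_m}\in G'\}.
\]
The elements $z_i$ below are color versions of Jacobson's central
$p$-polynomials~\cite{Jacobson}.

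\begin{lemma}\label{lem:rankU}
Let $U$ be a prime $\F$-algebra of color type $(m,s)$, with $G'$ acting
faithfully. There are powers $\pi>\pi'$ of $p$ such that, for $i\leq m$, the
element $z_i=u_i^{\pi}-u_i^{\pi'}$ is homogeneous of degree $|u_i|$ and
$\{z_i,U\}=0$. Moreover, $U$ is a PI algebra whose rank divides
$2^s\pi^m\,|G'|\,[\Z^m:\Lambda']$.
\end{lemma}

\begin{proof}
Let $i\leq m$. The operator $\ad u_i=\{u_i,-\}$ is the difference of
$x\mapsto u_ix$ and $x\mapsto\sigma_{|u_i|}(x)u_i$, and these commute because
$u_i$ is positive. So $(\ad u_i)^\pi=\ad(u_i^\pi)$ for every power $\pi$ of $p$
that is congruent to $1$ modulo $|\Gamma|$. The operators $\ad u_i$ preserve
the span of the elements $g$ and $u_jg$, and act on it by matrices over a
finite field. There are thus two such powers $\pi>\pi'$ with
$(\ad u_i)^\pi=(\ad u_i)^{\pi'}$ on this span for all $i\leq m$. Then
$\ad z_i$ kills the generators of $U$, so it is zero.

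By the PBW basis, the monomials $z^\beta g$ form a basis of a graded subalgebra
$B$, over which $U$ is free of rank $2^s\pi^m$. The identity component $Z$ of
$B$ is central in $U$, so it is a domain. There are $|G'|\,[\Z^m:\Lambda']$
nonzero homogeneous components of $B$. Each has rank one over $Z$: for
monomials $x,x'$ of the same degree, $x^{|\Gamma|}$ and $x^{|\Gamma|-1}x'$ lie
in $Z$. Hence $U\ot_Z\operatorname{Frac}(Z)$ is a prime algebra of dimension
$2^s\pi^m|G'|\,[\Z^m:\Lambda']$ over $\operatorname{Frac}(Z)$. It is the
quotient ring of $U$, and its center contains $\operatorname{Frac}(Z)$.
\end{proof}

\subsection*{Counting normal elements}
Call a Morita equivalence between $U$ and $H$ \emph{normalized} if it takes
$[U]\in K_0(U)$ to $[H]\in K_0(H)$. An isomorphism gives such an equivalence.

\begin{prop}\label{prop:count}
Let $H$ be reduced and let $U$ have color type $(m,s)$, both over $\F$, with
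$G$ and $G'$ acting faithfully. Suppose that there is a normalized Morita
equivalence between $U$ and $H$. Then every defect $\delta$ of $H$ satisfies
$\delta^{2^{m+s}}=1$. If $s=0$, then $\delta=1$.
\end{prop}

\begin{proof}
Let the equivalence be given by the bimodule ${}_UP_H$. It identifies the
centers of $U$ and $H$. Both algebras are prime of finite global dimension, and
they are PI by Lemma~\ref{lem:rankU}. Since $[P]=[H]$, the module $P$ becomes
free of rank one over the quotient ring of $H$. So the two quotient rings are
isomorphic. The $\sigma_a$ permute the primitive idempotents of $\F G'$
transitively, so these idempotents have equal rank in $M_{|G|}(D)$, and $|G'|$
divides $|G|$. Lemmas~\ref{lem:rankH} and~\ref{lem:rankU} now show that
\begin{equation}\label{eqn:divides}
 [\Z^n:\Lambda]\quad\text{divides}\quad2^s\,[\Z^m:\Lambda'] .
\end{equation}

The equivalence matches the ideals of $U$ and $H$, compatibly with products and
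with ideals generated by central elements. Let $I_i\subset H$ correspond to
$z_iU$. Then $I_i\cong P^{-1}\ot_Uz_iU\ot_UP$. Each of these three bimodules
gives a normalized equivalence, so $I_i$ is projective with $[I_i]=[H]$. By
Theorem~\ref{thm:ideal}, $I_i=f_iH=Hf_i$ with $\lt(f_i)=v^{\alpha_i}$. Put
\[
 Y=\Lambda+\sum_i\Z\alpha_i,\qquad
 \Lambda''=\Big\{\beta\in\Z^m:\sum_i\beta_i\alpha_i\in\Lambda\Big\},
\]
so that $[Y:\Lambda]=[\Z^m:\Lambda'']$. We claim that
$\Lambda''\subset\Lambda'$ if $s=0$, and that $2\Lambda''\subset\Lambda'$ in
general.

Since $\Lambda''$ has finite index, it is generated by its elements in $\N^m$.
Let $\beta$ be one of them. For a suitable $g\in G$, the monic normal element
$f^\beta g=f_1^{\beta_1}\cdots f_m^{\beta_m}g$ has leading term of degree in
$\Rad$. By Lemma~\ref{lem:normal}, $c=(f^\beta g)^p$ is central. Viewing $c$ in
the center of $U$, we obtain
\[
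 cU=z^{p\beta}U .
\]

Suppose that $s=0$. Then~\eqref{eqn:central} applies to $U$ and shows that $c$
is monic with exponent in $\Lambda'$. Monic generators of the same right ideal
have the same exponent, so $p\pi\beta\in\Lambda'$. The index of $\Lambda'$ is
prime to $p$, and hence $\beta\in\Lambda'$.

Suppose that $s>0$. The ideal $cU$ is stable under each $\sigma_a$, so
$\sigma_a(c)$ is $c$ times a central unit, which is a scalar. Thus $c$ is
homogeneous, and $z^{p\beta}=cy$ for a homogeneous unit $y$. The graded algebra
map $U\to\F G'$ that kills $W$ does not kill $y$, so $|y|\in G'$. Let
$\Gamma_+$ be the subgroup generated by $G'$ and $|u_1|,\ldots,|u_m|$. The
element $c$ both commutes and color commutes with $G'$ and the $z_i$, so
$\epsilon(|c|,\Gamma_+)=1$. For $i>m$ we have $[u_i,u_i]\neq0$. Otherwise, by
Proposition~\ref{prop:PBW}, $U$ would be free over its subalgebra
$\F[u_i]/(u_i^2)$, and the trivial $U$-module would have infinite projective
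dimension. The degree $a=|u_i|^2$ of $[u_i,u_i]$ satisfies $\epsilon(a,a)=1$,
so this bracket involves only positive generators, and $|u_i|^2\in\Gamma_+$.
Therefore $\epsilon(|c|^2,\Gamma)=1$, that is, $|c|^2=1$. This gives
$2p\beta\in\Lambda'$, so $2\beta\in\Lambda'$, and the claim is proved.

By the claim, $[\Z^m:\Lambda']$ divides $[Y:\Lambda]$ if $s=0$, and it divides
$2^m[Y:\Lambda]$ in general. By~\eqref{eqn:divides}, $Y=\Z^n$ if $s=0$, and
$[\Z^n:Y]$ divides $2^{m+s}$ in general. For each weight $w$, the character
$\alpha\mapsto\epsilon(w,(\alpha,1))$ of $\Z^n$ is trivial on $\Lambda$ by
Lemma~\ref{lem:conditions}(a), and on each $\alpha_i$ by
Lemma~\ref{lem:normal}. The defects are thus values of characters of $\Z^n/Y$.
\end{proof}

\section{Quantum Drinfeld orbifold algebras\\ that are enveloping algebras}
\label{sec:main}

We now return to the field $\K$ and prove the results stated in the
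introduction.

\subsection*{Reduction to a finite field}

\begin{thm}\label{thm:rigid}
Let $H$ be a reduced quantum Drinfeld orbifold algebra, possibly with constant
terms.
\begin{itemize}
\item[(a)] If there is a normalized Morita equivalence between $H$ and a
strongly vanishing quantum Drinfeld orbifold algebra, then $H$ is strongly
vanishing.
\item[(b)] If $G$ acts faithfully and $H\cong\U(L)$ for any Yetter-Drinfeld
color Lie ring $L=W\ot\K G'$, then every defect of $H$ is a root of unity of
order dividing $2^{\dim W}$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $\K$ is algebraically closed. In (a), the equivalence
matches the prime factors of Lemma~\ref{lem:blocks} and is normalized on each
of them, so we may assume that both groups act faithfully. In (b), $\U(L)$ is
infinite dimensional and prime. Hence Proposition~\ref{prop:PBW}(b) applies,
and $G'$ acts faithfully, since a nontrivial kernel would give nontrivial
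central idempotents. In both cases, $H$ has a normalized equivalence with an
algebra $U$ of color type. Put $b=1$ in (a) and $b=2^{\dim W}$ in (b). Suppose
that some term, with coefficient $c$, has a defect $\delta$ with
$\delta^b\neq1$.

The equivalence is given by an idempotent $e\in M_r(H)$, an identity
$1=\sum_kx_k\,e\,x_k'$ in $M_r(H)$, an isomorphism
$eH^r\oplus H^{r'}\cong H^{1+r'}$ of modules, and an isomorphism
$\theta:U\to eM_r(H)e$ of algebras. Choose a finitely generated subring
$\mathcal O\subset\K$ containing the structure constants of $H$ and $U$, in
which $6|G||G'|$, $c$, $\delta^b-1$, and all values of the two bicharacters are
units. The $\mathcal O$-spans of the PBW bases are $\mathcal O$-algebras
$H_{\mathcal O}$ and $U_{\mathcal O}$ with the same presentations. Enlarge
$\mathcal O$ so that $e$, the $x_k$ and $x'_k$, the module isomorphism and its
inverse, and $\theta$ are all defined over $\mathcal O$. The algebra
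$eM_r(H_{\mathcal O})e$ is generated by the finitely many elements $ex_ke$,
$ex'_ke$, and $ex'_kyx_le$, where $y$ runs through a finite generating set of
$M_r(H_{\mathcal O})$. After we adjoin the coefficients of their preimages,
$\theta$ restricts to an isomorphism
$U_{\mathcal O}\to eM_r(H_{\mathcal O})e$.

The residue field of $\mathcal O$ at any maximal ideal is finite. Let $\F$ be
its algebraic closure. Base change gives a normalized Morita equivalence
between a reduced algebra $H_\F$ and an algebra $U_\F$ of the same color type
as $U$. The group actions remain faithful because $|G||G'|$ is invertible in
$\F$. The chosen term survives in $H_\F$, and its defect still satisfies
$\delta^b\neq1$. This contradicts Proposition~\ref{prop:count}.
\end{proof}

\begin{cor}\label{cor:constant}
A quantum Drinfeld orbifold algebra $\Hqk$, possibly with constant terms, is
isomorphic to a strongly vanishing one if and only if $\kappa^\circ$ is
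strongly vanishing.
\end{cor}

\begin{proof}
Combine Proposition~\ref{prop:shift} and Theorem~\ref{thm:rigid}(a).
\end{proof}

\subsection*{Linear parameter functions}

\begin{lemma}\label{lem:normalized}
Over an algebraically closed field, every Morita equivalence between quantum
Drinfeld orbifold algebras with linear parameter functions is normalized.
\end{lemma}

\begin{proof}
If $\kappa$ is linear, there is an algebra retraction $H\to\K G$ that kills
$V$. It induces the inverse of the isomorphism $K_0(\K G)\to K_0(H)$. So the
classes of finitely generated projective $H$-modules form the free commutative
monoid on the $[e_\psi H]$. A Morita equivalence induces an isomorphism between
two such monoids. It matches their bases, and hence the sums of the basis
elements, which are the classes of the two algebras.
\end{proof}

\begin{thm}\label{thm:main}
Let a finite abelian group $G$ act diagonally on $V$, and let $\Hqk$ be a
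quantum Drinfeld orbifold algebra with $\kappa:V\times V\to V\ot\K G$. The
following are equivalent.
\begin{itemize}
\item[(i)] $\Hqk$ is Morita equivalent to $\U(L)$ for a purely positive
Yetter-Drinfeld color Lie ring $L$ over $\K G'$, for some finite abelian group
$G'$.
\item[(ii)] $\Hqk$ is isomorphic to such an algebra $\U(L)$.
\item[(iii)] The parameter function $\kappa^\circ$ of the generators $v_j-b_j$
is linear and strongly vanishing.
\item[(iv)] Conditions \eqref{C1} and \eqref{C2} hold for all $i\neq j$.
\end{itemize}
In this case one may take $G'=G$, with an isomorphism that preserves the
filtrations and is the identity on $G$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:shift} shows that (iii) and (iv) are equivalent. By
Proposition~\ref{prop:known}, (iii) implies (ii) and the last assertion.
Clearly (ii) implies (i). Assume (i). Since (iii) is unaffected by extending
scalars, we may take $\K$ algebraically closed. The algebra $\U(L)$ is infinite
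dimensional, so by Proposition~\ref{prop:known} it is a quantum Drinfeld
orbifold algebra with a linear, strongly vanishing parameter function. The
equivalence is normalized by Lemma~\ref{lem:normalized}. By
Theorem~\ref{thm:rigid}(a), $\kappa^\circ$ is strongly vanishing, and by
Proposition~\ref{prop:shift} it is linear.
\end{proof}

\begin{cor}\label{cor:free}
If $G$ fixes no nonzero vector of $V$, then the conditions of
Theorem~\ref{thm:main} hold if and only if $\kappa$ is strongly vanishing.
\end{cor}

\begin{proof}
No $\chi_j$ is trivial, so all $b_j$ are zero and $\kappa^\circ=\kappa$.
\end{proof}

\begin{cor}\label{cor:negative}
Let $\kappa$ be linear and let $G$ act faithfully. Suppose that $-1$ is not in
the subgroup of $\K^*$ generated by the $q_{ij}$ and the $\chi_i(g)$. Then
$\Hqk$ is isomorphic to the enveloping algebra of a Yetter-Drinfeld color Lie
ring, purely positive or not, if and only if \eqref{C1} and \eqref{C2} hold.
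\end{cor}

\begin{proof}
The defects of $\kappa^\circ$ lie in this subgroup, which has no element of
even order. If $\Hqk\cong\U(L)$, they all equal $1$ by
Theorem~\ref{thm:rigid}(b), and Proposition~\ref{prop:shift} applies. The
converse is part of Theorem~\ref{thm:main}.
\end{proof}

\subsection*{Examples}

\begin{ex}
For the relation $v_1v_2-qv_2v_1=v_1+v_2$ of the introduction,
$b_1=b_2=(1-q)^{-1}$. Condition \eqref{C1} is vacuous, while \eqref{C2} reads
$2(1-q)^{-1}=(1-q)^{-1}$ and fails. In contrast, consider the algebra
of~\cite[Example~2.3]{SW}, with relations
\[
 v_1v_2+v_2v_1=v_1,\qquad v_2v_3+v_3v_2=v_3,\qquad v_1v_3+v_3v_1=0 .
\]
These generators do not span a color Lie algebra~\cite[Remark~3.10]{SW}. But
$b_2=\frac12$ and $b_1=b_3=0$, and both conditions hold. So the algebra is an
enveloping algebra.
\end{ex}

\begin{ex}
Let $q$ be a root of unity of order $d\geq2$, and let $G$ be generated by
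$g_1=\diag(q,1,q)$ and $g_2=\diag(1,q,q)$. The relations
\[
 v_1v_2-qv_2v_1=q\,v_3g_1,\qquad v_1v_3=qv_3v_1,\qquad v_2v_3=v_3v_2
\]
define the algebra of~\cite[Example~3.13]{FKKSW}, which is shown there to be
the enveloping algebra of an \emph{ungraded} color Lie ring. It has the defect
$q_{21}q_{13}\chi_1(g_1)^{-1}=q^{-1}$. By Corollary~\ref{cor:free}, it is not
Morita equivalent to $\U(L)$ for any purely positive Yetter-Drinfeld color Lie
ring $L$. If $d$ is not a power of $2$, then by Theorem~\ref{thm:rigid}(b) it
is not isomorphic to $\U(L)$ for any Yetter-Drinfeld color Lie ring at all.
\end{ex}

\begin{ex}\label{ex:super}
Let $G=1$, and let $H$ have the relation $v_1v_2+v_2v_1=v_3$ with $v_3$
central. It has the defect $-1$, so \eqref{C1} fails. Let $L$ be the Lie
superalgebra with odd basis $u_1,u_2$ whose even part is central, with basis
$[u_1,u_1]$, $[u_1,u_2]$, $[u_2,u_2]$. Since $v_1^2$ and $v_2^2$ are central in
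$H$, the assignments $u_i\leftrightarrow v_i$ for $i=1,2$ define mutually
inverse isomorphisms between $\U(L)$ and $H$. Thus positivity cannot be dropped
from Theorem~\ref{thm:main}, nor the hypothesis on $-1$ from
Corollary~\ref{cor:negative}. We do not know whether defects of order greater
than $2$ can occur in Theorem~\ref{thm:rigid}(b).
\end{ex}

\begin{rem}
With constant terms, the normalization in Theorem~\ref{thm:rigid}(a) is needed.
Take $\K=\mathbb C$, let $G$ be generated by $g=\diag(-1,-1)$, and impose
$v_1v_2-v_2v_1=1+cg$. This algebra is reduced, and it is strongly vanishing only
for $c=0$. The algebras for $c=0$ and $c=2$ are Morita equivalent by a
reflection functor of Crawley-Boevey and Holland~\cite[Section~5]{CBH}, but
they are not isomorphic by Corollary~\ref{cor:constant}.
\end{rem}

\end{document}
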